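\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{booktabs}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Deck}{\mathcal D}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}

\title{Graphs with Small Locating Sets Are Determined by Incomplete Decks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ivanov recently showed that two nonisomorphic $n$-vertex graphs can have $(1-o(1))n$ vertex-deleted
cards in common. We prove a converse. A set of vertices is locating if all other vertices have distinct
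neighborhoods in it. If $G$ has a locating set of size $s$, then no other graph shares more than
$n+1-n/(210s\ln n)$ cards with $G$. In particular, the Reconstruction Conjecture holds for every graph
with a locating set of size less than $n/(210\ln n)$. We also show that $G$ is determined by its induced
subgraphs on $O(\sqrt{ns\log n})$ vertices. If the $s$ vertices are only required to tell apart vertices
that are not twins, then $\Omega(n/s^3)$ cards remain unshared for large $n$, and Ivanov's graphs show
that this is optimal up to the exponent. Finally, we construct twin-free graphs with polylogarithmic
locating sets that share $(1-o(1))n$ cards and have different degree sequences.
\end{abstract}

\section{Introduction}\label{sec:intro}
All graphs are finite and simple. Deleting one vertex from a graph produces a \emph{card}. The cards of
$G$, taken up to isomorphism and with repetitions, form its \emph{deck} $\Deck(G)$. Throughout, $G$ and
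$H$ are nonisomorphic graphs on $n\ge3$ vertices, and
\[
 b(G,H)=|\Deck(G)\cap\Deck(H)|,\qquad k=n-b(G,H).
\]
So a largest matching between the two decks leaves $k$ cards of each graph unmatched. The Reconstruction
Conjecture says that $k\ge1$. If $k>k_0$ for every $H$, then any $n-k_0$ cards determine $G$.

\citet{BBF10} conjectured that $k\ge n/3$ for large $n$. \citet{Ivanov26} refuted this by making $k/n$
arbitrarily small, and raised the question of what a nearly complete deck can still distinguish. We show
that it determines the whole graph whenever a small set of vertices tells the other vertices apart.

A vertex \emph{distinguishes} two other vertices if it is adjacent to exactly one of them. Two vertices
are \emph{twins} if no vertex distinguishes them. For $Z\subseteq V(G)$, the \emph{trace} of a vertex
$u\notin Z$ is $N(u)\cap Z$. The set $Z$ is \emph{locating} if all traces are distinct, and
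\emph{separating} if vertices with equal traces are twins. Our main result, Theorem~\ref{thm:main}, is
that a locating set of size $s$ in $G$ forces
\[
 k+1\ \ge\ \frac{n}{210\,s\ln n}.
\]
Nothing is assumed about $H$ or about the symmetries of $G$. Theorem~\ref{thm:twins} gives a similar
bound for separating sets, which covers Ivanov's graphs, and Theorem~\ref{thm:small} treats smaller
cards. In the other direction, Theorem~\ref{thm:example} shows that a polylogarithmic locating set is
compatible with $k=o(n)$. It also shows that, for every $\varepsilon>0$, a $1-\varepsilon$ fraction of
the deck can fail to determine even the degree sequence.

We do not settle the Reconstruction Conjecture. Our theorems give no information on graphs that need a
separating set of linear size, such as twin-free graphs of bounded degree.

\section{The simplest case: two graphs in one host}\label{sec:host}
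The proof has three steps.
\begin{enumerate}
\item We find a graph $F$ on $n-m$ vertices such that all ways of extending $F$ to $G$ or $H$ fit inside
a single graph with only $d$ spare vertices, where $d$ is much smaller than $m$.
\item The difference between $G$ and $H$ becomes a nonzero function on the $m$-subsets of an $(m+d)$-set.
Deleting a vertex corresponds to summing this function over supersets.
\item These sums cannot all be small, and each nonzero sum comes from unmatched cards.
\end{enumerate}
This section carries out the last two steps.

We use some standard facts about twins. Being equal or twins is an equivalence relation, whose classes
are the \emph{twin classes}. Every permutation of a twin class is an automorphism. Twins remain twins in
any induced subgraph containing both. We write $|F|$ for the order of $F$, and $\emb(F,X)$ for the number
of injections $V(F)\to V(X)$ that preserve both adjacency and nonadjacency.

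A \emph{completion} of $F$ is a graph that contains $F$ as an induced subgraph and is isomorphic to $G$
or $H$. Its vertices outside $F$ are \emph{new}. Suppose that $F$ has a completion, and put $m=n-|F|$. A
\emph{host for $F$ with $d$ holes} is a graph $K$, consisting of $F$ and a set $U$ of $m+d$ further
vertices, with the following two properties. Here $K_A=K[V(F)\cup A]$ for $A\subseteq U$.
\begin{itemize}
\item[(H1)] The vertices of $U$ have distinct neighborhoods in $F$.
\item[(H2)] Every completion of $F$ is isomorphic to some $K_B$ by a map fixing $F$ pointwise.
\end{itemize}

The first lemma is the usual commutation relation for the up and down operators on subsets.

\begin{lemma}[Sums over supersets]\label{lem:updown}
Let $|U|=m+d$ with $m\ge1$, and let $f$ be a real function on the $m$-subsets of $U$. Put
$\hat f(A)=\sum_{B\supseteq A}f(B)$ and $\|f\|^2=\sum_Bf(B)^2$. Then
\[
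 \sum_{|A|=m-1}\hat f(A)^2\ \ge\ (m-d)\|f\|^2 .
\]
\end{lemma}
\begin{proof}
Let $S$ be the sum of $f(B)f(B')$ over ordered pairs with $|B\cap B'|=m-1$. Expanding squares gives
\[
 \sum_{|A|=m-1}\hat f(A)^2=m\|f\|^2+S,\qquad
 \sum_{|C|=m+1}\Bigl(\sum_{B\subset C}f(B)\Bigr)^2=d\|f\|^2+S.
\]
The second expression is nonnegative.
\end{proof}

\begin{theorem}\label{thm:host}
Suppose that $F$ has a host with $d$ holes, and let $m=n-|F|$.
\begin{itemize}
\item[(a)] If every new vertex of every completion lies in a twin class of size at least $a$, then
$m-d\le(d+1)k/a$.
\item[(b)] Some graph on at most $|F|+d$ vertices has different numbers of embeddings in $G$ and $H$.
\end{itemize}
\end{theorem}
\begin{proof}
For an $m$-set $B\subseteq U$, put $f(B)=\emb(K_B,G)-\emb(K_B,H)$. At most one of the two terms is
nonzero, since $G\not\cong H$. Since $F$ has a completion, $f$ is not identically zero.

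Let $X\in\{G,H\}$ and $A\subseteq U$, and let $\varphi$ embed $K_A$ in $X$. By (H2), the restriction of
$\varphi$ to $F$ extends to an isomorphism $\psi\colon K_B\to X$. By (H1), each vertex of $X$ outside
$\varphi(F)$ corresponds to exactly one vertex of $U$. Hence $B$ and $\psi$ are unique, $A\subseteq B$,
and $\psi$ extends $\varphi$. Conversely, every such isomorphism restricts to an embedding of $K_A$.
Therefore
\begin{equation}\label{eq:emb}
 \emb(K_A,X)=\sum_{B\supseteq A}\emb(K_B,X),\qquad \hat f(A)=\emb(K_A,G)-\emb(K_A,H).
\end{equation}

For (b), choose $B$ with $f(B)\ne0$. Inclusion--exclusion gives
$f(B)=\sum_{A\subseteq U\setminus B}(-1)^{|A|}\hat f(A)$, so $\hat f(A)\ne0$ for some $A$ with $|A|\le d$.

For (a), we may assume $m\ge1$. Let $\nu_X(C)$ be the multiplicity of $C$ in $\Deck(X)$. For
$\{X,X'\}=\{G,H\}$ and $v\in V(X)$, set
\[
 \beta_X(v)=\max\Bigl\{0,\ 1-\frac{\nu_{X'}(X-v)}{\nu_X(X-v)}\Bigr\}.
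\]
These numbers lie in $[0,1]$, are equal on twins, and sum to $k$ over $V(X)$. If $K_B\cong X$, let
$\beta(B,u)$ be the value of $\beta_X$ at the vertex corresponding to $u\in B$. If $f(B)=0$, let it be
$0$. By (H1), the vertices of $B$ lie in different twin classes of $K_B$. Thus
\begin{equation}\label{eq:beta}
 \sum_{u\in B}\beta(B,u)\le k/a .
\end{equation}

Now let $|A|=m-1$. Then $\emb(K_A,X)=|\Aut K_A|\,\nu_X(K_A)$. Take $X$ to be the graph for which this
number is larger. Unless both numbers vanish, $|\hat f(A)|$ equals $\emb(K_A,X)$ times the value of
$\beta_X$ on the card $K_A$. So \eqref{eq:emb} gives
\[
 |\hat f(A)|\le\sum_{u\in U\setminus A}\beta(A\cup\{u\},u)\,|f(A\cup\{u\})| .
\]
The sum has $d+1$ terms. By Cauchy--Schwarz, $\beta^2\le\beta$, and \eqref{eq:beta},
\[
 \sum_{|A|=m-1}\hat f(A)^2\le(d+1)\sum_Bf(B)^2\sum_{u\in B}\beta(B,u)\le(d+1)\frac ka\|f\|^2 .
\]
Comparing this with Lemma~\ref{lem:updown} proves (a).
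\end{proof}

\section{General construction and proof}\label{sec:general}
We now build a host. Fix $Z\subseteq V(G)$. All graphs in the construction contain $G[Z]$ as an induced
subgraph, and traces are taken in $Z$. Call two completions of $G[Z]$ \emph{equivalent} if some
isomorphism between them fixes $Z$ pointwise. Let $M$ be the number of equivalence classes, so that
\[
 M\le\emb(G[Z],G)+\emb(G[Z],H)\le2n^{|Z|}.
\]
Let $c_X(\pi)$ be the number of vertices of $X$ with trace $\pi$, and let $m_a$ be the number of traces
$\pi$ with $c_G(\pi)\ge a$.

We start with a random subgraph of $G$ and then add a few vertices to remove each kind of ambiguity in
its completions. The vertices added always come from a completion, so at least one completion survives.
The final graph may be a subgraph of $H$ and not of $G$.

\begin{proposition}[Building a host]\label{prop:build}
Let $a\ge1$, $0<q\le1/2$, and $h\ge q^{-1}\ln(4M)$. Suppose that, in every completion of $G[Z]$, at most
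$m_1+h$ twin classes contain a vertex outside $Z$. Then there is a graph $F$ with
\[
 n-|F|\ge(1-2q)m_a-12h
\]
that has a host with at most $h$ holes. Moreover, every new vertex of every completion of $F$ lies in a
twin class of size at least $a$.
\end{proposition}
\begin{proof}
\emph{Step 1: a random subgraph.}
For a completion $X$ of $G[Z]$, let $D(X)=\{\pi:c_X(\pi)<c_G(\pi)\}$. This set depends only on the
equivalence class of $X$. Put each of the $m_a$ traces with $c_G(\pi)\ge a$ into a set $O$, independently
with probability $1-q$. By Markov's inequality, $|O|\ge(1-2q)m_a$ with probability at least $1/2$. If
$|D(X)|>h$, then $D(X)\subseteq O$ has probability at most $e^{-qh}\le1/(4M)$. We may therefore fix $O$
so that $|O|\ge(1-2q)m_a$ and so that $D(X)\subseteq O$ implies $|D(X)|\le h$.

Obtain $F_0$ from $G$ by deleting one vertex of each trace in $O$. In a completion $X$ of $F_0$, we have
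$D(X)\subseteq O$, and each trace in $D(X)$ falls short by exactly one vertex. Since $|X|=|G|$,
\begin{equation}\label{eq:excess}
 \sum_\pi\max\{0,c_X(\pi)-c_G(\pi)\}=|D(X)|\le h .
\end{equation}

\emph{Step 2: fixing the possible traces.}
Choose a completion $Y$ of $F_0$ for which $d=|D(Y)|$ is largest, and let
$E=\{\pi:c_Y(\pi)>c_G(\pi)\}$. Form $F$ by adding to $F_0$ all new vertices of $Y$ with trace in $E$.
This adds at most $d+|E|\le2h$ vertices.

Let $X$ be a completion of $F$. The traces in $E$ already contribute at least $d$ to the sum in
\eqref{eq:excess}, and $d$ is the largest possible value of that sum. Hence $|D(X)|=d$, $c_X=c_Y$ on $E$,
and $c_X\le c_G$ outside $E$. So $X$ has exactly one new vertex for each trace in
$(O\setminus E)\setminus D(X)$, and no others. With $U=O\setminus E$ we obtain:
\begin{itemize}
\item[(P)] $|U|=n-|F|+d$. In every completion of $F$, the new vertices have distinct traces in $U$, and
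each of these traces is held by at least $a$ vertices.
\end{itemize}
From now on, we change $F$ only by adding new vertices from one of its completions and removing their
traces from $U$. Each completion of the enlarged graph is a completion of the old one, so (P) is preserved.

\emph{Step 3: fixing the twins.}
Let $\tau_X(\pi)$ be the number of twin classes of $X$ that contain a vertex with trace $\pi$, and put
\[
 \sigma(X)=\sum_\pi\max\{0,\tau_X(\pi)-1\}.
\]
Passing to an induced subgraph that contains $Z$ cannot increase any $\tau_X(\pi)$. Twins outside $Z$ have
equal traces. A completion $X$ has at least $m_1-h$ traces by \eqref{eq:excess}, so the hypothesis gives
$\sigma(X)\le2h$.

Suppose that some completion $X$ has $\sigma(X)>\sigma(F)$. Choose $\pi$ with
$\tau_X(\pi)>\max\{1,\tau_F(\pi)\}$. At most one vertex with trace $\pi$ is new, so $\tau_F(\pi)\ge1$. Add
that vertex if it exists. If we still have $\tau_F(\pi)<\tau_X(\pi)$, then two vertices with trace $\pi$
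are twins in $F$ but not in $X$, and we add a vertex of $X$ that distinguishes them. We have increased
$\sigma(F)$ using at most two vertices. After at most $4h$ vertices have been added in this way, every
completion satisfies $\sigma(X)=\sigma(F)$. This remains true when $F$ is enlarged.

Call $\pi$ \emph{mixed} if $\tau_F(\pi)\ge2$. There are at most $2h$ mixed traces, and the set of them no
longer changes. In every completion, all vertices with a given unmixed trace are twins. As long as some
completion has a new vertex with a mixed trace, add that vertex. By (P), this happens at most $2h$ times.
Every new vertex is now a twin of all other vertices with its trace. Together with (P), this proves the
last assertion of the proposition.

\emph{Step 4: fixing the symmetries.}
Let $W$ be the set of vertices of $F$ with mixed traces; it no longer changes. Let $\Lambda(F)$ be the
group of automorphisms of $F$ that fix $Z$ pointwise. This group preserves traces and contains all
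transpositions of twins outside $Z$. So the number of its orbits on $W$ is at least the number of mixed
traces and exceeds that number by at most $\sigma(F)\le2h$.

Consider adding a new vertex $x$. An element of $\Lambda(F+x)$ sends $x$ to itself or to a twin outside
$W$. After composing with a transposition, it fixes $x$ and has the same action on $W$. It follows that
the orbits of $\Lambda(F+x)$ on $W$ refine those of $\Lambda(F)$, and that $N(x)\cap W$ is a union of the
refined orbits.

As long as some new vertex $x$ of some completion has $N(x)\cap W$ not invariant under $\Lambda(F)$, add
$x$. Each addition increases the number of orbits, so there are at most $2h$ additions. Afterwards all
the sets $N(x)\cap W$ are invariant, and they stay invariant when $F$ is enlarged. We claim that, from
now on:
\begin{itemize}
\item[(Q)] Equivalent completions of $F$ are isomorphic by a map fixing $F$ pointwise.
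\end{itemize}
Indeed, let $\psi\colon X\to X'$ be an isomorphism fixing $Z$. Then $c_X=c_{X'}$, so the new vertices of
$X$ and $X'$ have the same traces. After composing with transpositions of twins, $\psi$ sends new
vertices to new vertices and restricts to some $g\in\Lambda(F)$. For a new vertex $x$ of $X$, the set
$N(x)\cap V(F)$ is invariant under $g$. On $Z$ this is trivial, and on $W$ it has just been arranged.
The vertices of $F$ with a given unmixed trace are twins in $X$, so $x$ is adjacent to all of them or to
none. We may thus replace $\psi$ by the identity on $F$, which proves (Q).

\emph{Step 5: fixing the edges.}
Name the new vertices of a completion by their traces. If $P\subseteq U$ consists of one or two new
vertices of a completion $X$, write $X_P=X[V(F)\cup P]$. By (Q), this labeled graph depends only on the
equivalence class of $X$.

Suppose that two completions give different graphs $X_P$ for the same $P$. Among the equivalence classes
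containing a completion of $F$, one of these two graphs arises from at most half. Replace $F$ by that
graph. The number of classes containing a completion of $F$ is at least halved and stays positive. So
there are at most $\log_2M\le h$ such rounds, adding at most $2h$ vertices.

At the end, all completions agree on the neighborhood in $F$ of each $\pi\in U$ that they contain, and on
the adjacency of each pair in $U$ that they contain. Use these data to define a graph $K$ on
$V(F)\cup U$. If $\pi\in U$ occurs in no completion, join it to exactly the set $\pi$ in $F$. If a pair in
$U$ occurs in no completion, leave it nonadjacent. Distinct traces give (H1), and (H2) holds by
construction. By (P), the host has $d\le h$ holes. The number of vertices added to $F_0$ is at most
$2h+4h+2h+2h+2h=12h$.
\end{proof}

Take $q=1/4$ and apply Theorem~\ref{thm:host}(a). We get $m_a/2-13h\le(h+1)k/a$. Hence, whenever
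$h\ge4\ln(4M)$ and the hypothesis on twin classes holds,
\begin{equation}\label{eq:key}
 m_a\le26h+\frac{3hk}{a}\qquad\text{for every }a\ge1 .
\end{equation}
If $Z$ is locating, that hypothesis is automatic, because $m_1=n-|Z|$.

\begin{theorem}[Overlap bound]\label{thm:main}
Let $Z$ be a locating set of size $s$ in $G$, and let $\mu=\emb(G[Z],G)$. Then
\[
 n-s\le104\,(k+1)\ln(12\mu).
\]
In particular,
\[
 b(G,H)\le n+1-\frac{n}{210\,s\ln n},
\]
and $G$ is reconstructible if $s<n/(210\ln n)$.
\end{theorem}
\begin{proof}
The first inequality is trivial unless $k<(n-s)/2$, so assume this. Count embeddings of $G[Z]$ in the
matched cards. Each embedding in $H$ survives on at least $n-s-k$ of them, and each embedding in $G$ on at
most $n-s$. Hence $\emb(G[Z],H)\le2\mu$ and $M\le3\mu$. Now use \eqref{eq:key} with $a=1$ and
$h=4\ln(12\mu)$.

We have $s\ge1$ and $\mu\le n^s$. For $n\ge12$, this gives $\ln(12\mu)\le2s\ln n$, and so
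$n\le210(k+1)s\ln n$. For $n<12$, the last inequality is trivial.
\end{proof}

\begin{corollary}\label{cor:distinguish}
If every two vertices of $G$ are distinguished by at least $\delta\ge1$ vertices, then
\[
 k+1\ge\frac{\delta}{630\ln^2n}.
\]
\end{corollary}
\begin{proof}
Sample $\lceil2n\ln n/\delta\rceil\le3n\ln n/\delta$ vertices independently. A given pair is distinguished
by none of them with probability at most $n^{-2}$. So some sample is locating.
\end{proof}

With a smaller value of $q$, the graph $F$ is itself small, and the same host gives a result on smaller
cards.

\begin{theorem}[Small cards]\label{thm:small}
Suppose that $G$ has a locating set of size $s$ and that $16\sqrt{n\ln(8n^s)}\le j\le n$. Then $G$ is
determined by the multiset of its $j$-vertex induced subgraphs.
\end{theorem}
\begin{proof}
Put $q=\sqrt{\ln(8n^s)/n}\le1/16$ and $h=qn=q^{-1}\ln(8n^s)$. Note that $s\le qn$.
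Proposition~\ref{prop:build} with $a=1$ gives $|F|\le s+2qn+12h$. By Theorem~\ref{thm:host}(b), some graph
$J$ with $|J|\le s+15qn\le j$ has $\emb(J,G)\ne\emb(J,H)$. Each embedding of $J$ lies in exactly
$\binom{n-|J|}{j-|J|}$ induced subgraphs of order $j$, so the two multisets differ.
\end{proof}

\section{Graphs with large twin classes}\label{sec:twins}
Ivanov's graphs have large twin classes and hence no small locating set. They do have small separating
sets. Inequality \eqref{eq:key} limits the number of classes of each size, and it remains to limit the
sizes themselves.

\begin{lemma}[Descending class sizes]\label{lem:descent}
If $G$ has at least as many twin classes as $H$, then every twin class of $G$ has at most $k+2+2\sqrt n$
vertices.
\end{lemma}
\begin{proof}
Put $k'=\max\{k,2\}$, and let $P$ be a twin class of $G$ of size $a>k'$. Some $v\in P$ has a matched card,
so we may identify $G-v$ and $H-w$ with one graph $C$. Since $|P|\ge3$, any pair distinguished by $v$ is
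also distinguished by another vertex of $P$. Thus the twin classes of $C$ are those of $G$, with $P$
replaced by $P-v$.

The classes of $H$, restricted to $C$, refine those of $C$. But $H$ has no more classes than $C$. So no
class of $C$ splits in $H$, and $w$ joins one of them. If $w$ joins $P-v$, which has at least two vertices,
then $v$ and $w$ have the same neighbors in $C$, and $G\cong H$. Therefore $P-v$ is a class of $H$ of size
$a-1$, and the two graphs have equally many classes.

We can now repeat the argument with $G$ and $H$ exchanged. All the sizes $a,a-1,\ldots,k'$ occur in one of
the two graphs. Hence $(a-k')^2/2\le2n$.
\end{proof}

\begin{theorem}[Overlap bound with twins]\label{thm:twins}
Suppose that $G$ has a separating set of size at most $s$, where $s\ge1$. Put $L=\min\{s,\log_2n\}$ and
$c=10^{-4}$. If $sL\le c\sqrt n$, then
\[
 b(G,H)\le n-\frac{cn}{sL^2}.
\]
\end{theorem}
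\begin{proof}
Let $Z_0$ be the separating set. We may assume $b(G,H)>s$, so $G-v\cong H-w$ for some $v\notin Z_0$. The
image of $Z_0$, together with $w$, is a separating set of $H$. After exchanging the graphs if necessary,
$G$ has $T$ twin classes, $H$ has at most $T$, and $G$ has a separating set $Z$ with $|Z|\le s+1$.

We have $T\le m_1+|Z|\le2^{s+2}$ and $T\le n$, so $\ln T\le3L$. Two embeddings of $G[Z]$ in the same graph
give equivalent completions if they send each vertex of $Z$ to the same twin class. Hence $M\le2T^{s+1}$.
The number $h=33sL$ is at least $4\ln(4M)$ and at least $|Z|$, so \eqref{eq:key} applies.

Now $n-|Z|=\sum_{a\ge1}m_a$. Since $m_a\le T$, the terms with $a\le k/T$ contribute at most $k$. For the
other terms we use \eqref{eq:key}, together with
\[
 \sum_{k/T<a\le k}\frac1a\le1+\ln T\le4L
\]
and the bound $3hk/a\le3h$ for $a>k$. By Lemma~\ref{lem:descent}, $m_a=0$ for $a>k+2+2\sqrt n$. Altogether,
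\[
 n\le|Z|+k+12hkL+29h\,(k+2+2\sqrt n)\le42hkL+117h\sqrt n .
\]
The hypothesis gives $117h\sqrt n\le n/2$. Therefore $k\ge n/(84hL)\ge cn/(sL^2)$.
\end{proof}

Every vertex cover is a separating set, so the two overlap bounds have the following consequence.

\begin{corollary}\label{cor:cover}
A graph with a vertex cover of size at most $10^{-4}\sqrt n/\log_2n$ is reconstructible. If the vertices
outside the cover have distinct neighborhoods, then any size less than $n/(210\ln n)$ suffices.
\end{corollary}

\section{A twin-free family with different degree sequences}\label{sec:example}
Ivanov's pairs consist mostly of twins and have equal degree sequences. Neither feature is needed for a
large overlap. We keep his parity mechanism, in which a deletion makes two blocks equal and so hides an
odd permutation. We replace his twin classes by tuples of vectors.

\begin{theorem}\label{thm:example}
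For every $r\ge3$, there are twin-free bipartite graphs $G,H$ of order $n=2^{\Theta(r^3)}$ that have
different degree sequences, have locating sets of size $4r^3(r+1)$, and satisfy
\[
 b(G,H)\ge\Bigl(1-\frac2r\Bigr)n .
\]
\end{theorem}
\begin{proof}
Let $V=\mathbb F_2^{2r^2}$, $Q=|V|$, and $N=Q^{r+1}$. Define a bipartite graph $R$ with three kinds of
vertices. All linear functionals in the list are nonzero.
\begin{itemize}
\item \emph{Main vertices} are pairs $(i,\mathbf v)$ with $i\in[r]$ and
$\mathbf v=(v_1,\ldots,v_{r+1})\in V^{r+1}\setminus\{0\}$. Those with first entry $i$ form \emph{block $i$}.
\item \emph{Coordinate vertices} are triples $(i,l,\phi)$ with $i\in[r]$, $l\in[r+1]$, and $\phi\in V^*$.
Such a vertex is adjacent to $(i,\mathbf v)$ when $\phi(v_l)=1$.
\item \emph{Parity vertices} are tuples $(\rho,\phi_1,\ldots,\phi_r)$, where $\rho$ is an even permutation
of $[r]$ and $\phi_i\in V^*$. Such a vertex is adjacent to $(i,\mathbf v)$ when
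$\phi_i(v_1)=\cdots=\phi_i(v_{\rho(i)})=1$.
\end{itemize}
The action of $\GL(V)$ on any one block extends to automorphisms of $R$, through the dual action on the
functionals belonging to that block. Every even permutation of the blocks also extends to an automorphism.

For $\mathbf c\in\{0,\ldots,r-1\}^r$, obtain $R(\mathbf c)$ by deleting $c_i$ vertices from each block $i$,
chosen so that their $c_i(r+1)$ vectors are linearly independent. Up to isomorphism, the result depends
only on $\mathbf c$ and is unchanged by even permutations of $\mathbf c$. Set
\[
 G=R(0,1,2,\ldots,r-1),\qquad H=R(1,0,2,\ldots,r-1).
\]
The number of coordinate and parity vertices is at least $r+\binom r2$ and at most
$r!\,Q^r\le2^{-r^2}N$. Thus $rN\le n\le(r+2^{-r^2})N$.

\emph{Common cards.}
Fix $t\le r-2$. In each graph, take the block that has lost $t$ vertices, and delete a further vertex whose
vectors are independent modulo the span of those already deleted from that block. The two cards have the
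form $R(\mathbf c)$ and $R(\mathbf c')$, where $\mathbf c'$ is a permutation of $\mathbf c$. The entry $t+1$
occurs twice, so the permutation can be chosen even, and the cards are isomorphic. The fraction of tuples
that fail the independence condition is less than $2^{(t+1)(r+1)}/Q\le2^{-r^2}$. Hence
$b(G,H)\ge(r-1)(1-2^{-r^2})N$, which gives $n-b(G,H)\le2N\le2n/r$.

\emph{Degrees.}
All deleted vertices have the same degree in $R$, so the main vertices of $G$ and $H$ have the same
multiset of degrees. So do the coordinate vertices, because the multiset for block $i$ depends only on
$c_i$. All parity vertices have the same degree in $R$. Give each of them weight $x^p$, where $p$ is the
number of its deleted neighbors. A uniformly random functional takes independent uniform values on
linearly independent vectors. So, with $y_l=1+2^{-l}(x-1)$, the total weight in $R(\mathbf c)$ is
\[
 \sum_{\rho\text{ even}}\ \prod_{i=1}^r\bigl(Q\,y_{\rho(i)}^{c_i}-1\bigr),
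\]
where the term $-1$ removes the zero functional. Exchanging $c_1$ and $c_2$ turns this into the sum over
odd $\rho$. The difference between the totals for $G$ and $H$ is therefore
\[
 \det\bigl(Q\,y_l^{\,i-1}-1\bigr)_{i,l\in[r]}=(Q-1)Q^{r-1}\prod_{l<l'}(y_{l'}-y_l).
\]
To evaluate the determinant, add a multiple of the constant first row to each other row and use
Vandermonde's formula. The result is a nonzero polynomial, so the degree sequences differ.

\emph{A locating set.}
Fix a basis of $V$. Let $Z$ contain the coordinate vertices whose functional is in the dual basis. Let it
also contain, in every block, the tuples $(e,\ldots,e,0,\ldots,0)$ with $l\in[r+1]$ copies of a basis vector
$e$. These tuples are linearly dependent, so none was deleted. We have $|Z|=4r^3(r+1)$.

The neighbors in $Z$ of a main vertex form a nonempty set that spells out its block and its vectors. The
neighbors in $Z$ of $(i,l,\phi)$ lie in block $i$ and determine $l$ and $\phi$. A parity vertex has
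neighbors in $Z$ in every block, and those in block $i$ determine $\rho(i)$ and $\phi_i$. So all vertices
have distinct neighborhoods in $Z$, and $Z$ is locating. In particular, nonadjacent vertices are not twins.
Adjacent vertices are not twins either, since the graph is bipartite and each vertex that is not main has
at least two neighbors.
\end{proof}

\section{Comparison with Ivanov's construction}\label{sec:compare}
For even $r\ge4$, Theorem~3.3 of \citet{Ivanov26} gives pairs of unbounded order with
$k\le(1/r+o(1))n$. His graphs have $\binom r2$ pair vertices, indexed by the edges of $K_r$, and these form
a separating set. Indeed, the trace of each port class is a star, and the traces of the selector vertices
are distinct graphs that are not stars.

Let $\gamma(s)$ be the lower limit, as $n\to\infty$, of the least value of $k/n$ over pairs in which $G$ has
a separating set of size at most $s$. For $s\ge6$, the largest even $r$ with $\binom r2\le s$ satisfies
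$r\ge\sqrt s$. Together with Theorem~\ref{thm:twins}, this gives
\[
 10^{-4}s^{-3}\ \le\ \gamma(s)\ \le\ s^{-1/2}.
\]
So the shared fraction can tend to $1$ only if the separating sets grow, and the polynomial rate in
Ivanov's construction is best possible apart from the exponent. Table~\ref{tab:bounds} places this beside
the corresponding bounds for locating sets.

\begin{table}[h]
\centering
\caption{The number $k$ of unmatched cards. The bounds in the last column hold for infinitely many $n$.}
\label{tab:bounds}
\begin{tabular}{@{}lll@{}}
\toprule
hypothesis on $G$ & every $H$ & some pair $G,H$ \\
\midrule
separating set of fixed size $s\ge6$ & $k=\Omega(n/s^3)$ & $k\le(1+o(1))n/\sqrt s$ \\
locating set of size $O(\log^{4/3}n)$ & $k=\Omega(n/\log^{7/3}n)$ & $k=O(n/\log^{1/3}n)$ \\
\bottomrule
\end{tabular}
\end{table}

\section{Related work}\label{sec:related}
The closest predecessor of our upper bounds is the counting method of \citet{Lovasz72}, \citet{Muller77},
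and \citet{NW78}. It shows that a graph with $m$ edges is edge-reconstructible when $2^{m-1}>n!$.
\citet{ACKR89} extended the method to group actions, and \citet{Thatte06} applied it to end vertices
attached to a recognizable core. These arguments use every card of the relevant kind. Step~1 of
Proposition~\ref{prop:build} makes the same comparison between a power of a constant and a number of
labelings. The host is what allows missing cards and a set $Z$ that cannot be recognized.

Unique asymmetric subgraphs were used by \citet{Muller76} and \citet{Bollobas90} to reconstruct almost all
graphs. \citet{Farhadian17} used a unique asymmetric subgraph that locates the remaining vertices, which
corresponds to $\mu=1$ in Theorem~\ref{thm:main}. Locating sets go back to \citet{Slater88}.

Several ingredients are borrowed. Lemma~\ref{lem:updown} is classical; see \citet{Stanley84} for its role in
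edge reconstruction. Step~5 is the standard halving argument, and the sampling in
Corollary~\ref{cor:distinguish} follows \citet{Babai81}. The counting in the proofs of
Theorems~\ref{thm:main} and~\ref{thm:small} is that of \citet{Kelly57}. Descending chains of modules, as in
Lemma~\ref{lem:descent}, appear for complete decks in \citet{BGW12}.

Much of the work on incomplete decks concerns single invariants. \citet{GGS21} recover the number of edges
when $\sqrt n/20$ cards are missing and $n$ is large. \citet{GJKMST22} recover the degree sequence of a graph
with average degree at most $d$ when $n/(10^4d^3)$ cards are missing. Theorem~\ref{thm:example} shows that
this fraction cannot be made independent of $d$. It does not contradict the conjecture of \citet{GGS21} that
the degree sequence survives the loss of a constant number of cards. For smaller cards, \citet{Nydl92} showed
that subgraphs on $(1-\varepsilon)n$ vertices do not determine every graph. By Theorem~\ref{thm:small}, any
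such example with $\varepsilon\le1/2$ needs a locating set of size $\Omega(n/\log n)$.

\section{Conclusion}\label{sec:conclusion}
A locating set of size $s$ forces about $n/(s\log n)$ cards to go unmatched, and a small separating set has a
similar effect. Any counterexample to the Reconstruction Conjecture must therefore have no locating set of
size below $n/(210\ln n)$ and no separating set of size below $10^{-4}\sqrt n/\log_2n$. The conjecture itself
remains open. It would be interesting to find the true exponent of $\gamma(s)$, and to extend
Theorem~\ref{thm:twins} to separating sets larger than $\sqrt n$.

\end{document}
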